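# Nonequilibrium quantum thermodynamics beyond determinantal systems: Application to the Calogero–Sutherland gas in anharmonic traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the generating function of work for an interacting quantum gas that has neither a determinantal wave function nor self-similar dynamics. The system is the Calogero–Sutherland gas at any coupling, prepared at finite temperature and driven by a harmonic trap plus a time-dependent analytic potential of arbitrary strength. We prove that, in the thermodynamic limit, $\ln\langle e^{-sW}\rangle$ is a single phase-space integral for all $0\le s\le\beta$. The drive enters only through the trajectories of one classical particle, and the interaction only through the pressure of an ideal gas with exclusion statistics. This determines the mean work, the large deviations between the forward and reverse typical values, and the probability of an apparent violation of the second law. For harmonic driving we also give the characteristic function exactly at finite size. It reduces to the known Tonks–Girardeau formula at unit coupling.

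## I. INTRODUCTION

The work done on an isolated quantum system is a random variable, defined by energy measurements before and after the drive [2]. Its rare values control the Jarzynski equality [3]. In a many-body system they depend on exponentially small transition probabilities between exponentially many states, and few models allow them to be calculated.

Atas, Safavi-Naini and Kheruntsyan [1] solved this problem for systems that map to free fermions, including the Tonks–Girardeau (TG) gas. For any time-dependent trap, they expressed the characteristic function of work as a ratio of Fredholm determinants. Quadratic Hamiltonians can also be treated by group theory [4]. For other interacting gases, scale invariance gives the mean energy and its variance, but only in harmonic traps [5,6]. Large deviations of work are known for an interaction quench of the homogeneous Bose gas from its noninteracting ground state [7]. We know of no derivation of the finite-temperature work statistics of a nondeterminantal gas under an anharmonic drive.

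The Calogero–Sutherland (CS) gas [8] is a natural candidate, since it contains the TG gas as one value of its coupling. Bulchandani *et al.* [9] proposed that its quasiparticles move independently even in traps that break integrability, and tested this on the classical model. An exact quantum transport equation was recently obtained without a trap [10] and in a harmonic trap [11]. These results do not control exponentially rare outcomes. Ballistic macroscopic fluctuation theory [12] addresses such outcomes, but assumes that they too follow the hydrodynamic equations.

In this work we obtain the work statistics of the driven CS gas from the Schrödinger equation, with no hydrodynamic assumption. The result has the form that Refs. [9,12] would lead one to expect. It extends the single-particle reduction of Ref. [1], at leading order in system size, from one coupling to all couplings. Section II states the result and its consequences, Sec. III treats the harmonic trap, and the appendices contain the proofs.

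## II. THERMODYNAMIC QUANTITIES OF THE DRIVEN CALOGERO–SUTHERLAND GAS

We consider bosons of unit mass with Hamiltonian

$$
H_\tau=\sum_{j=1}^N\Big[-\frac{\hbar^2}{2}\partial_j^2+V(x_j,\tau)\Big]+\sum_{i<j}\frac{\hbar^2\lambda(\lambda-1)}{(x_i-x_j)^2},\qquad 0\le\tau\le t . \tag{1}
$$

Here $\lambda>0$, and wave functions vanish as $|x_i-x_j|^\lambda$ at contact. The TG gas is $\lambda=1$. The trap is

$$
V(x,\tau)=\tfrac12\omega_\tau^2x^2+v(x,\tau),\qquad v=\int e^{i\kappa x}\,\hat v_\tau(d\kappa),\qquad \int e^{c|\kappa|}\,|\hat v_\tau|(d\kappa)\le C, \tag{2}
$$

with $\omega_\tau>0$, real $v$, and some $c,C>0$. Both $\omega_\tau$ and $\hat v_\tau$ (in this norm) are piecewise continuous in $\tau$. Jumps are allowed, also at the endpoints, so sudden quenches are included. The class contains moving Gaussian barriers, double wells and shaken lattices of any depth. The drive need not be slow, and the single-particle motion may be chaotic.

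The thermodynamic limit is obtained by replacing $V(x,\tau)$ with $V(x/L,\tau/L)$ and letting $L\to\infty$ at fixed temperature and chemical potential. Rescaling $x$ and $\tau$ shows that this is the same as replacing $\hbar$ by $\hbar/L$ in Eq. (1). We therefore write the limit as $\hbar\to0$, with $\langle N\rangle$ and $W$ of order $1/\hbar$. It is not a classical limit, because the ratio of the temperature to the degeneracy temperature stays fixed.

The gas starts in the grand-canonical state of $H_0$, with inverse temperature $\beta$, chemical potential $\mu$ and partition function $\mathcal Z_0$. It then evolves with the propagator $U$. The two-measurement scheme gives

$$
\langle e^{-sW}\rangle=\mathcal Z_0^{-1}\,\mathrm{Tr}\big[e^{\beta\mu N}e^{-(\beta-s)H_0}\,U^\dagger e^{-sH_t}U\big]. \tag{3}
$$

This is the characteristic function $G_\beta(\vartheta)$ of Ref. [1] at $\vartheta=i\hbar s$.

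Two ingredients are needed to state the result. First, let $\Phi_\tau$ be the flow of one classical particle with Hamiltonian $h_\tau(z)=p^2/2+V(x,\tau)$, where $z=(x,p)$. The work done on this particle is

$$
w(z)=h_t(\Phi_t z)-h_0(z). \tag{4}
$$

Second, let $\psi(y)$ be the unique positive solution of

$$
e^{-\psi}+e^{\,y-\lambda\psi}=1 . \tag{5}
$$

This is the pressure per state for Haldane–Wu exclusion statistics [13]. It is strictly convex, $0<\psi'<1/\lambda$, and $\psi\sim e^y$ as $y\to-\infty$. For example, $\psi=2\,\mathrm{arsinh}(e^y/2)$ at $\lambda=1/2$, and $\psi=\ln(1+e^y)$ at $\lambda=1$.

**Main result.** *For every $\lambda>0$, $\beta>0$, real $\mu$, trap of the form (2), and $0\le s\le\beta$,*

$$
\Lambda(s)\equiv\lim_{\hbar\to0}\hbar\ln\langle e^{-sW}\rangle=\int\frac{d^2z}{2\pi}\Big\{\psi\big[\beta(\mu-h_0)-sw\big]-\psi\big[\beta(\mu-h_0)\big]\Big\}. \tag{6}
$$

The proof occupies Appendices A–D. Its central step is a bound on the propagator between exponential weights, which excludes any contribution from quantum transitions between macroscopically different classical histories.

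At $\lambda=1$, Eq. (6) gives the large-size asymptotics of the Fredholm determinants of Ref. [1]. At other couplings, where that representation is unavailable, Eq. (6) still requires only Newton's equation for one particle and a two-dimensional integral.

### A. The mean work

The mean work converges to $-\Lambda'(0)$, as shown in Appendix D 1:

$$
\lim_{\hbar\to0}\hbar\langle W\rangle=\int\frac{d^2z}{2\pi}\;w\,\psi'[\beta(\mu-h_0)]. \tag{7}
$$

### B. Work probability distribution

Assume that $w$ is not identically zero. Then $\Lambda$ is smooth and strictly convex, and

$$
\mathcal W_s\equiv-\Lambda'(s)=\int\frac{d^2z}{2\pi}\;w\,\psi'[\beta(\mu-h_0)-sw] \tag{8}
$$

is strictly decreasing. At $s=0$ it is the mean work. At $s=\beta$ it is, by Liouville's theorem, minus the mean work of the reversed protocol. For every value in between,

$$
\lim_{\hbar\to0}\hbar\ln\mathrm{Prob}\big(\hbar W\le\mathcal W_s\big)=\Lambda(s)+s\mathcal W_s,\qquad 0<s<\beta. \tag{9}
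$$

This follows from the Gärtner–Ellis argument [14]. Markov's inequality gives the upper bound. For the lower bound, tilt the distribution by $e^{-s'W}$ with $s<s'<\beta$. Since $\Lambda$ is differentiable at $s'$, the tilted law of $\hbar W$ concentrates at $\mathcal W_{s'}<\mathcal W_s$. Undoing the tilt and letting $s'\to s$ gives Eq. (9).

### C. Quantum Jarzynski equality

Let $\Delta\Omega$ be the difference between the equilibrium grand potentials of $H_t$ and $H_0$, and let $\Delta=\lim\hbar\,\Delta\Omega$. At $s=\beta$, Liouville's theorem turns Eq. (6) into $\Lambda(\beta)=-\beta\Delta$, as the Jarzynski equality requires.

That equality only bounds the probability of observing $W\le\Delta\Omega$, whereas Eq. (6) determines its exponent. The strictly convex function $\Lambda(s)+s\Delta$ vanishes at $s=0$ and $s=\beta$, so it has an interior minimum, at which $\mathcal W_s=\Delta$. Hence

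$$
\lim_{\hbar\to0}\hbar\ln\mathrm{Prob}(W\le\Delta\Omega)=\min_{0\le s\le\beta}\big[\Lambda(s)+s\Delta\big]<0. \tag{10}
$$

## III. CALOGERO–SUTHERLAND GAS IN A HARMONIC TRAP

### A. The characteristic function at finite size

For $v=0$, the $SU(1,1)$ symmetry used in Refs. [5,6] fixes the whole distribution without any limit. We show in Appendix E that, for complex $s$ with $0\le\mathrm{Re}\,s\le\beta$,

$$
\langle e^{-sW}\rangle=\frac{\mathcal Z(b)}{\mathcal Z(\beta\omega_0)},\qquad 
\mathcal Z(b)=\sum_{N=0}^\infty\frac{e^{\beta\mu N-\hbar bN[1+\lambda(N-1)]/2}}{\prod_{j=1}^N(1-e^{-\hbar bj})}, \tag{11}
$$

where

$$
\cosh\hbar b=\cosh[\hbar\omega_0(\beta-s)]\cosh(\hbar\omega_ts)+Q^*\sinh[\hbar\omega_0(\beta-s)]\sinh(\hbar\omega_ts). \tag{12}
$$

Here $Q^*$ is the nonadiabaticity parameter [1,5], and $b$ is continued analytically from $b(0)=\beta\omega_0$. Real $\vartheta$ corresponds to imaginary $s$ and is included. The single-particle case is due to Deffner and Lutz [15].

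At $\lambda=1$, Euler's identity gives $\mathcal Z(b)=\prod_{i\ge0}[1+e^{\beta\mu-\hbar b(i+1/2)}]$. This is the product formula of Ref. [1], whose parameter $\xi$ equals $e^{-\hbar b}$. Differentiating at $s=0$ recovers $\langle W\rangle=(Q^*\omega_t/\omega_0-1)\langle H_0\rangle$.

### B. The thermodynamic limit

For $v=0$, the function $\beta h_0+sw$ is a quadratic form whose Hessian has determinant

$$
b_0^2=(\beta-s)^2\omega_0^2+s^2\omega_t^2+2s(\beta-s)\omega_0\omega_tQ^* .
$$

With $\mathcal E=\lim\hbar\langle H_0\rangle$, Eq. (6) becomes

$$
\Lambda(s)=\beta\mathcal E\,\big[\beta\omega_0/b_0(s)-1\big]. \tag{13}
$$

The same expression follows from Eq. (11), because $b\to b_0$ and $\hbar\ln\mathcal Z(b)\to b_0^{-1}\int_{-\infty}^{\beta\mu}\psi\,dy$ by the counting in Appendix C 2. This checks Eq. (6) at every coupling by an independent route.

In a harmonic trap the interaction thus enters $\Lambda$ only through the initial energy. This happens because the area inside a level curve of $\beta h_0+sw$ is linear in its height. An anharmonic drive generally removes that property, and the work statistics then probe the shape of $\psi$.

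## IV. SUMMARY

We have reduced the work generating function of the CS gas, at any coupling and for any drive of the form (2), to a single-particle problem. The result gives the mean work, the large deviations in Eq. (9), and the exponent for apparent violations of the second law. It needs neither a Slater determinant nor scale invariance of the trap.

Unlike the determinant formula of Ref. [1], Eq. (6) is asymptotic in the system size. It is proved for real $s\in[0,\beta]$, so for anharmonic traps it does not describe work above the mean or below $\mathcal W_\beta$. The proof also uses the inverse-square form of the interaction and does not cover the Lieb–Liniger gas at finite coupling.

## APPENDIX A: PHASE-SPACE OPERATORS

We divide wave functions by $\prod_{i<j}|x_i-x_j|^\lambda$ and work in $L^2$ with the square of this factor as weight. Physical states are the symmetric functions. With $P_{ij}$ the exchange of two coordinates, the Dunkl operators are

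$$
D_j=-i\hbar\Big[\partial_j+\lambda\sum_{i\ne j}\frac{1-P_{ij}}{x_j-x_i}\Big].
$$

We use the following standard facts [16,17].

(i) The $D_j$ commute and are essentially self-adjoint on Schwartz functions. On physical states, $H_\tau=\sum_j[D_j^2/2+V(x_j,\tau)]$. For $i\neq j$,

$$
[x_i,D_j]=-i\hbar\lambda P_{ij},\qquad [x_j,D_j]=i\hbar\Big(1+\lambda\sum_{l\ne j}P_{lj}\Big). \tag{A1}
$$

(ii) The operators $\sum x_j^2$, $\sum(x_jD_j+D_jx_j)$ and $\sum D_j^2$ generate unitaries that apply the same $SL(2,\mathbb R)$ matrix to every pair $Z_j=(x_j,D_j)$. The operators $\sum x_j$ and $\sum D_j$ generate translations of the pairs.

(iii) Let $a_j=(x_j+iD_j)/\sqrt2$. The operators $C_j=a_j^\dagger a_j+\hbar\lambda\sum_{i<j}P_{ij}$ commute. Physical states have an orthonormal basis, labelled by integers $0\le n_1\le\dots\le n_N$, on which symmetric functions of the $C_j$ are evaluated at

$$
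\varepsilon_j=\hbar[n_j+\lambda(j-1)]. \tag{A2}
$$

We also need an identity of Perelomov–Popov type (compare Ref. [18]). For $u>0$ and $R_j=(a_j^\dagger a_j+u)^{-1}$, on physical states,

$$
1+\hbar\lambda\sum_jR_j=\prod_j\Big(1+\frac{\hbar\lambda}{\varepsilon_j+u}\Big). \tag{A3}
$$

Indeed, for symmetric $\varphi$ we have $(C_m+u)R_m\varphi=(1+\hbar\lambda\sum_{j<m}R_j)\varphi$. Applying $1+\hbar\lambda(C_m+u)^{-1}$ to the right side therefore extends the sum to $j=m$. Induction proves Eq. (A3) for large $u$, and both sides are rational in $u$ on each oscillator level.

For $f(z)=\int e^{i\xi\cdot z}\hat f(d\xi)$, put $\|f\|_{\mathcal A}=\int|\hat f|$. Let $\mathcal A$ be the class with finite norm. Let $\mathcal A_\infty$ and $\mathcal A_{\exp}$ be the subclasses in which $|\hat f|$ has all moments and some exponential moment, respectively. Following the Weyl ordering used in Refs. [10,19], we define

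$$
f(Z_j)=\int e^{i\xi\cdot Z_j}\hat f(d\xi),\qquad \mathrm{Op}\,f=\sum_jf(Z_j),\qquad \|\mathrm{Op}\,f\|\le N\|f\|_{\mathcal A}. \tag{A4}
$$

Polynomial factors in $f$ are included by differentiating in $\xi$. Thus $H_\tau=\mathrm{Op}\,h_\tau$, and for $I=(x^2+p^2)/2$ we have $\mathrm{Op}\,I=\sum_j\varepsilon_j+\hbar N/2$.

Write $\{f,g\}=f_xg_p-f_pg_x$, $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$ and $e_\xi=e^{i\xi\cdot z}$. For $f\in\mathcal A_\infty$ and any quadratic form $k$, the following relations are exact:

$$
[\mathrm{Op}\,f,\eta\cdot Z_j]=i\hbar\{f,\eta\cdot z\}(Z_j),\qquad [\mathrm{Op}\,k,\mathrm{Op}\,f]=i\hbar\,\mathrm{Op}\{k,f\}. \tag{A5}
$$

The second is fact (ii). By fact (ii) it suffices to check the first for $f=e^{ix}$, where it is the Leibniz rule for a symmetric multiplier. Duhamel's formula then gives

$$
[\mathrm{Op}\,e_\xi,\mathrm{Op}\,e_\eta]=-i\hbar(\xi\wedge\eta)\sum_j\int_0^1dr\;e^{ir\eta\cdot Z_j}e^{i\xi\cdot Z_j}e^{i(1-r)\eta\cdot Z_j}. \tag{A6}
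$$

We call a real symbol $k$ *confining* if it is a positive definite quadratic form plus an element of $\mathcal A$. By Eq. (A2), the $N$-particle trace of $e^{-\kappa\,\mathrm{Op}I}$ is at most

$$
\exp[-\kappa\hbar\lambda N(N-1)/2+\pi^2/(6\kappa\hbar)].
$$

For confining $k$ and large enough $\nu$, the sectors $N>\nu/\hbar$ therefore make an exponentially small contribution to $\mathrm{Tr}\,e^{-\mathrm{Op}k}$, while the vacuum contributes $1$. The same holds for Eq. (D1) below, since in each sector that trace is bounded by a product of two such traces.

From now on we restrict to $N\le\nu/\hbar$, with $\nu$ large and fixed. Error terms are operator norms, uniform in $N$. Their constants may depend on $\nu$, $\lambda$ and the symbols.

## APPENDIX B: OPERATOR ORDERING

### 1. A cyclic derivative

We work on functions symmetric in $x_2,\dots,x_N$ and write $Z=Z_1$, $a=a_1$. If $\Pi$ projects on fully symmetric functions, Eq. (A1) gives

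$$
\Theta\equiv-i[x_1,D_1]=\hbar\lambda N\,\Pi+\hbar(1-\lambda). \tag{B1}
$$

This is of order one, so reordering is not automatically negligible. We control it by adapting the idea behind the Helton–Howe trace formula for operators with a trace-class commutator [20].

A *word* is a finite product of exponentials $e^{i\xi\cdot Z}$ and entries of the resolvent

$$
\mathcal G=(\mathbb D-i\sqrt u)^{-1},\qquad \mathbb D=\begin{pmatrix}0&a^\dagger\\ a&0\end{pmatrix},\qquad u>0.
$$

For a word $M$, put $\overline M=\Pi M\Pi$. On physical states this equals $N^{-1}\sum_jM(Z_j)$.

Perturb $Z\to Z+\epsilon\,dE$, with $d\in\mathbb R^2$ and $E$ bounded and self-adjoint. The Duhamel and resolvent formulas give the first-order change

$$
\delta M=\sum M'EM'',
$$

where $\sum$ denotes a finite sum or integral over pairs of words. The same formulas expand commutators. Applying them twice and using Eq. (A1) shows that a word in $Z_i$ and a word in $Z_j$ have commutator $O(\hbar)$ for $i\ne j$. Hence

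$$
[\overline{M_1},\overline{M_2}]=O(\hbar+1/N).
$$

All constants in this appendix grow at most polynomially with the vectors $\xi$ in the words.

Define $c_d(M)=\sum\overline{M''M'}$, extended linearly to complex $d$. If $E=|\varphi\rangle\langle\varphi|$ with $\varphi$ a symmetric Schwartz function, then

$$
\langle\varphi|c_d(M)|\varphi\rangle=\mathrm{Tr}\,\delta M.
$$

We may therefore apply $c_d$ to any identity between integrals of words that remains valid for these perturbed pairs. Directly from the definition, $c_d[f(Z)]=\overline{(d\cdot\nabla f)(Z)}$.

The key estimate is that, for any words $A$ and $B$,

$$
c_d(A\Theta B)=O(\hbar), \tag{B2}
$$

where $\Theta$ is varied as the commutator $-i[x_1,D_1]$. To prove it, set $M=BA$ and $Y=d_2x_1-d_1D_1$, so that $\delta\Theta=-i[Y,E]$. Cyclicity of the trace gives

$$
\mathrm{Tr}\,\delta(A\Theta B)=\langle\varphi|\textstyle\sum M''\Theta M'-i[M,Y]\,|\varphi\rangle .
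$$

Since $[Z,Y]=-i\,d\,\Theta$, we have $[M,Y]=-i\sum M'\Theta M''$. Inserting Eq. (B1),

$$
c_d(A\Theta B)=\sum\Big(\hbar\lambda N\,[\overline{M''},\overline{M'}]+\hbar(1-\lambda)\,\overline{[M'',M']}\Big)=O(\hbar).
$$

### 2. Commutators and transport

Differentiating $e^{iy\xi\cdot Z}e^{iy\eta\cdot Z}e^{i(1-y)(\xi+\eta)\cdot Z}$ in $y$ gives

$$
e^{i\xi\cdot Z}e^{i\eta\cdot Z}-e^{i(\xi+\eta)\cdot Z}=-i(\xi\wedge\eta)\!\int_0^1\!dy\!\int_0^y\!dr\;e^{iy\xi\cdot Z}e^{ir\eta\cdot Z}\,\Theta\,e^{i(y-r)\eta\cdot Z}e^{i(1-y)(\xi+\eta)\cdot Z}.
$$

Apply $c_d$, with $d$ a unit vector orthogonal to $\xi$. By Eq. (B2),

$$
(\eta\cdot d)\Big[\int_0^1dr\,\overline{e^{ir\eta\cdot Z}e^{i\xi\cdot Z}e^{i(1-r)\eta\cdot Z}}-\overline{e^{i(\xi+\eta)\cdot Z}}\Big]=O(\hbar).
$$

Now use $|\xi|\,|\eta\cdot d|=|\xi\wedge\eta|$ in Eq. (A6) and integrate over $\xi$ and $\eta$. For $f,g\in\mathcal A_\infty$ we obtain, on physical states,

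$$
[\mathrm{Op}\,f,\mathrm{Op}\,g]=i\hbar\,\mathrm{Op}\{f,g\}+O(\hbar). \tag{B3}
$$

The main term here is of order $\hbar N$.

Let $h_\tau$ be any real quadratic form plus an element of $\mathcal A_\infty$, with propagator $U_\tau$ and flow $\Phi_\tau$. For Schwartz $f$, the symbol $f_\tau=f\circ\Phi_\tau^{-1}$ is Schwartz and satisfies $\partial_\tau f_\tau+\{f_\tau,h_\tau\}=0$. Differentiating $U_\tau^\dagger(\mathrm{Op}f_\tau)U_\tau$ and using Eqs. (A5) and (B3) gives

$$
U_\tau^\dagger\,\mathrm{Op}(f\circ\Phi_\tau^{-1})\,U_\tau=\mathrm{Op}\,f+O(1). \tag{B4}
$$

If $h_\tau\in C_c^\infty$, the same proof allows $f$ to contain a quadratic form.

### 3. Radial symbols

We next show that, for $g\in C_c^\infty[0,\infty)$,

$$
\mathrm{Op}\,g(I)=\sum_jg(\varepsilon_j)+o(1/\hbar). \tag{B5}
$$

Let $\alpha=(x+ip)/\sqrt2$. Let $\gamma(z)$ be the matrix obtained from $\mathcal G$ by replacing $a,a^\dagger$ with $\alpha,\bar\alpha$. Its entries are in $\mathcal A_\infty$, and $\gamma_{12}=\bar\alpha/(I+u)$. Duhamel's formula gives

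$$
(\eta\cdot Z+i\eta\cdot\nabla_\xi)\,e^{i\xi\cdot Z}=(\xi\wedge\eta)\int_0^1dr\,(1-r)\,e^{ir\xi\cdot Z}\,\Theta\,e^{i(1-r)\xi\cdot Z}.
$$

Integrating against $\hat\gamma$ shows that $(\mathbb D-i\sqrt u)\gamma(Z)-1$ is an integral of terms $A\Theta B$. After multiplying by $\mathcal G$, the same is true of $\gamma(Z)-\mathcal G$.

Apply $c_d$ to the $12$ entry, with $d\cdot\nabla=\partial_{\bar\alpha}$. Write $R=(a^\dagger a+u)^{-1}$ and $S=(aa^\dagger+u)^{-1}$. Then $\delta\mathcal G_{12}=uRES$ and $\partial_{\bar\alpha}\gamma_{12}=u/(I+u)^2$, so Eq. (B2) gives

$$
\mathrm{Op}\,(I+u)^{-2}=N\,\overline{SR}+O(1).
$$

Since $aa^\dagger=a^\dagger a+\Theta$, we may replace $S$ by $(a^\dagger a+\hbar\lambda N\Pi+u)^{-1}$ with error $O(\hbar)$. The resolvent identity and Eq. (A3) then yield

$$
N\overline{SR}=(1+\hbar\lambda N\overline R)^{-1}N\overline{R^2}+O(1)=-\frac{\partial_u\ln(1+\hbar\lambda N\overline R)}{\hbar\lambda}+O(1)=\sum_j\frac1{(\varepsilon_j+u)^2}+O(1).
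$$

This proves Eq. (B5) for the functions $(I+u)^{-2}$. Their span is dense, in $\|\cdot\|_{\mathcal A}$, among radial symbols with $\hat f\in L^1$. Indeed, a bounded radial function of $\xi$ that annihilates all of them annihilates every Gaussian, and hence vanishes, by two applications of uniqueness of the Laplace transform. Both $\mathrm{Op}\,g(I)$ and $\sum_jg(\varepsilon_j)$ are bounded by $N\|g(I)\|_{\mathcal A}$, so Eq. (B5) follows.

## APPENDIX C: PARTITION FUNCTIONS OF GENERAL SYMBOLS

In this appendix we prove that, for every confining $k$,

$$
\Psi_\hbar[k]\equiv\hbar\ln\mathrm{Tr}\,e^{-\mathrm{Op}k}\;\longrightarrow\;\Psi[k]\equiv\int\frac{d^2z}{2\pi}\,\psi(-k). \tag{C1}
$$

By fact (ii) we may take $k=\kappa I+f$ with $\kappa>0$ and $f\in\mathcal A$.

### 1. The occupation function

Consider states $\rho$ for which $\hbar\,\mathrm{Tr}\rho\,\mathrm{Op}I$ stays bounded as $\hbar\to0$. We claim that along a subsequence there is a function $n(z)$ with

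$$
0\le n\le\frac1\lambda,\qquad \int I\,n\,d^2z\le C,\qquad \hbar\,\mathrm{Tr}\rho\,\mathrm{Op}\,g\to\int\frac{d^2z}{2\pi}\,g\,n. \tag{C2}
$$

Here $g$ is any element of $\mathcal A$, or a linear function times an element of $\mathcal A_\infty$.

Since $\Theta$ is bounded, $\|Z e^{i\xi\cdot Z}\varphi\|\le\|Z\varphi\|+C|\xi|\|\varphi\|$. By Duhamel's formula, the derivatives of order $m\le2$ of $\hbar\,\mathrm{Tr}\rho\,\mathrm{Op}\,e_\xi$ are therefore bounded by $C(1+|\xi|)^m$. A subsequence converges locally in $C^1$, and the limit is the Fourier transform of a tempered distribution $n/2\pi$.

The $\varepsilon_j$ are spaced by at least $\hbar\lambda$. For $g\ge0$, Eq. (B5) thus places $\hbar\,\mathrm{Op}\,g(I)$ between $0$ and $\lambda^{-1}\int g\,dI$, up to $o(1)$. By translation covariance the same holds for bumps centred anywhere, so $0\le n\le1/\lambda$. The bound on second derivatives at $\xi=0$ gives the second moment. Dominated convergence in $\xi$ gives the last statement of Eq. (C2).

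Gibbs states of confining symbols have bounded energy, because convexity gives

$$
\tfrac12\kappa\hbar\,\mathrm{Tr}\rho\,\mathrm{Op}I\le\Psi_\hbar[k-\kappa I/2]-\Psi_\hbar[k]\le C.
$$

Apply the Peierls–Bogoliubov inequality [21] to the Gibbs states of $k$ and $k+g$, with real $g\in\mathcal A$. For any $0<r\le\infty$, Eq. (C2) gives

$$
\limsup_{\hbar\to0}\big|\Psi_\hbar[k+g]-\Psi_\hbar[k]\big|\le\frac1{2\pi\lambda}\int_{|z|<r}|g|\,d^2z+\frac{C\sup|g|}{r^2}. \tag{C3}
$$

The constant depends on the symbols only through $\kappa$ and bounds on $\|f\|_{\mathcal A}$ and $\|g\|_{\mathcal A}$.

### 2. Counting states for a radial symbol

Let $k=\kappa I+g(I)$ with $g\in C_c^\infty[0,\infty)$. By Eq. (B5), it suffices to sum $\exp[-\sum_jk(\varepsilon_j)]$ over all $N$ and all configurations (A2).

A configuration is a walk on the energy axis starting at zero. At position $e$, the walk either leaves a hole and advances by $\hbar$, or places a particle and advances by $\hbar\lambda$. Put $\psi_e=\psi(-k(e))$, and give these two steps the probabilities $e^{-\psi_e}$ and $e^{-k(e)-\lambda\psi_e}$. They sum to one by Eq. (5).

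By the Borel–Cantelli lemma, the walk almost surely places finitely many particles. Since $\psi_e$ has bounded variation, the probability of a configuration is

$$
\exp\Big[-\sum_jk(\varepsilon_j)-\frac1\hbar\int_0^\infty\psi_e\,de+O(1)\Big],
$$

uniformly in the configuration. These probabilities sum to one, which proves Eq. (C1) for radial symbols.

### 3. Reduction to a radial symbol

Multiplying $f$ by a smooth cutoff $\chi(z/r)$ changes its $\mathcal A$ norm by at most a factor independent of $r$. By Eq. (C3) and mollification, we may therefore assume $f\in C_c^\infty$.

By Eq. (B4), $\Psi_\hbar[k\circ\Phi]=\Psi_\hbar[k]+O(\hbar)$ for any flow $\Phi$ generated by $C_c^\infty$ Hamiltonians. The functional $\Psi$ is invariant under such flows and is continuous in $L^1$. By Eq. (C3), it remains to make $k\circ\Phi$ close in $L^1$ to a radial symbol. We use a standard approximation by permutations of cells (compare Ref. [22]).

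Take a disc centred at the origin that contains the support of $f$. Let $k^*$ be the radially increasing rearrangement of $k$ inside the disc, with $k^*=\kappa I$ outside. On a square containing the disc, approximate $k$ and $k^*$ in $L^1$ by functions that are constant on the cells of a fine grid. Since $k$ and $k^*$ are equimeasurable and sorting contracts $L^1$ distances, some permutation of the cells brings the two step functions arbitrarily close.

That permutation is a product of swaps of adjacent cells. Centre the rectangle formed by two such cells at the origin, with half-sides $\ell_1,\ell_2$, and consider the Hamiltonian

$$
[(x/\ell_1)^{2m}+(p/\ell_2)^{2m}]^{1/m}.
$$

It is even and homogeneous of degree two. All its orbits therefore have the same period, and half a period maps $z$ to $-z$. Take $m$ large, and make the Hamiltonian constant near the origin and zero near and outside its unit level curve, by composing it with a smooth function of unit slope in between. The resulting flow swaps the two cells outside a set of arbitrarily small area.

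Composing these flows and smoothing $k^*$ completes the proof of Eq. (C1).

Finally, $\Psi_\hbar[k+\epsilon g]$ is convex in $\epsilon$ and its limit is differentiable, so the derivatives converge. In the Gibbs state $\rho_k$ of $k$, for $g\in\mathcal A$ or $g$ quadratic,

$$
\hbar\,\mathrm{Tr}\rho_k\,\mathrm{Op}\,g\to\int\frac{d^2z}{2\pi}\,g\,\psi'(-k). \tag{C4}
$$

## APPENDIX D: DERIVATION OF THE GENERATING FUNCTION

Let $k_0,k_1$ be confining symbols with bounded parts in $\mathcal A_{\exp}$. Write $K_i=\mathrm{Op}\,k_i$ and $q=k_0+k_1\circ\Phi_t$. We prove that

$$
\hbar\ln\mathrm{Tr}\big[e^{-K_0}U^\dagger e^{-K_1}U\big]\to\Psi[q]. \tag{D1}
$$

For $0<s<\beta$, Eq. (6) follows on choosing $k_0=(\beta-s)(h_0-\mu)$ and $k_1=s(h_t-\mu)$. At $s=0$ and $s=\beta$ it follows directly from Eq. (C1).

The flow $\Phi_t$ and its inverse are globally Lipschitz, so $k_1\circ\Phi_t$ is bounded below by $cI-C$ and grows quadratically. Below, $\chi\in C_c^\infty$ is a cutoff with $0\le\chi\le1$ that will increase to $1$.

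### 1. Lower bound

Let $k$ be confining, $n=\psi'(-k)$ and $\rho_\tau=U_\tau\rho_kU_\tau^\dagger$. We first show that

$$
\hbar\,\mathrm{Tr}\rho_tK_1\to\int\frac{d^2z}{2\pi}\,(k_1\circ\Phi_t)\,n. \tag{D2}
$$

In every sector, $\pm\frac i\hbar[H_\tau,\mathrm{Op}I]\le C(\mathrm{Op}I+N)$ with $C$ independent of $N$. Gronwall's lemma keeps the energy bounded, so Eq. (C2) applies to $\rho_\tau$. By Eqs. (B4) and (C4), its occupation function is $n\circ\Phi_\tau^{-1}$. This proves Eq. (D2) for the bounded part of $k_1$.

For the quadratic part, let $r_\tau$ be the quadratic form that is transported by the harmonic part of $h_\tau$ and equals the quadratic part of $k_1$ at $\tau=t$. By Eq. (A5),

$$
\frac d{d\tau}\mathrm{Tr}\rho_\tau\,\mathrm{Op}\,r_\tau=\mathrm{Tr}\rho_\tau\,\mathrm{Op}\{r_\tau,v\}.
$$

The classical average of $r_\tau$ obeys the same equation. After multiplication by $\hbar$, the right side converges boundedly by Eq. (C2), and the initial value converges by Eq. (C4). This proves Eq. (D2). Taking $k=\beta(h_0-\mu)$ and $k_1=h_t$ gives Eq. (7); the sectors $N>\nu/\hbar$ are negligible there by the same Gronwall bound.

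Now choose $k=\chi q+(1-\chi)I$. The Golden–Thompson and Peierls–Bogoliubov inequalities [21] give

$$
\ln\mathrm{Tr}\big[e^{-K_0}U^\dagger e^{-K_1}U\big]\ge\ln\mathrm{Tr}\,e^{-\mathrm{Op}k}+\mathrm{Tr}\rho_k\big(\mathrm{Op}\,k-K_0-U^\dagger K_1U\big).
$$

After multiplication by $\hbar$, the right side tends to $\Psi[k]+\int(k-q)\psi'(-k)\,d^2z/2\pi$. This tends to $\Psi[q]$ as $\chi\to1$.

### 2. Exponential weights

The estimate (B4) alone cannot give an upper bound, because a bounded error can dominate an exponentially small probability. We instead conjugate by exponential weights, in the spirit of Combes and Thomas [23].

Let $f$ be a real Schwartz function with compactly supported Fourier transform, and let $F=\mathrm{Op}\,f$. For $|r|\le1$, put

$$
\delta(r)=\sup_{|\eta|=1}\big\|e^{rF}(\eta\cdot Z_j)e^{-rF}-\eta\cdot Z_j\big\|.
$$

By Eq. (A5), $\delta$ is finite and continuous, with $\delta(0)=0$. The Dyson series for a bounded perturbation gives

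$$
\|e^{rF}e^{i\xi\cdot Z_j}e^{-rF}-e^{i\xi\cdot Z_j}\|\le e^{|\xi|\delta(r)}-1 .
$$

Differentiating the conjugated $Z_j$ in $r$ and using Eq. (A5) again gives $\delta(r)\le C\hbar\,|\int_0^re^{C\delta}dr'|$. Hence $\delta=O(\hbar)$ for small $\hbar$, independently of $N$.

Conjugation by $e^{rF}$ therefore changes any product of exponentials in $Z_j$ by $O(\hbar)$, provided it is integrated against a measure with an exponential moment. In particular, it changes $\mathrm{Op}\,g$ by $O(1)$ for $g\in\mathcal A_{\exp}$.

Let $k$ be a quadratic form plus an element of $\mathcal A_{\exp}$. By Eqs. (A5) and (A6), $[F,\mathrm{Op}\,k]$ is $\hbar$ times a sum of $N$ such integrals, so conjugation changes it by only $O(\hbar)$. Integrating in $r$ and using Eq. (B3),

$$
e^{rF}(\mathrm{Op}\,k)e^{-rF}=\mathrm{Op}\,k+i\hbar r\,\mathrm{Op}\{f,k\}+O(\hbar). \tag{D3}
$$

We draw two consequences.

First, let $k$ be confining and $K=\mathrm{Op}\,k$. Then $\Gamma(r)=e^{rF}e^{-rK/2}$ satisfies $\Gamma'=[F-K/2+O(1)]\Gamma$. Expand in a Dyson series in the $O(1)$ term and apply Hölder's inequality to each order. In the Schatten 4-norm this gives

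$$
\|e^Fe^{-K/2}\|_4\le C\|e^{F-K/2}\|_4=C\big(\mathrm{Tr}\,e^{4F-2K}\big)^{1/4}. \tag{D4}
$$

Second, let $f_\tau$ be a continuous, piecewise $C^1$ family of such symbols with a common Fourier support, and let $F_\tau=\mathrm{Op}f_\tau$. We have $(\partial_\tau e^{F_\tau})e^{-F_\tau}=\mathrm{Op}\,\partial_\tau f_\tau+O(1)$. By Eq. (D3), the operator $e^{F_\tau}U_\tau e^{-F_0}$ evolves with generator

$$
-iH_\tau/\hbar+\mathrm{Op}\big(\partial_\tau f_\tau+\{f_\tau,h_\tau\}\big)+O(1).
$$

The first term preserves norms, so

$$
\hbar\ln\|e^{F_t}Ue^{-F_0}\|\le\nu\int_0^td\tau\,\big\|\partial_\tau f_\tau+\{f_\tau,h_\tau\}\big\|_{\mathcal A}+O(\hbar). \tag{D5}
$$

### 3. Upper bound

Hölder's inequality gives

$$
\mathrm{Tr}\big[e^{-K_0}U^\dagger e^{-K_1}U\big]=\|e^{-K_1/2}Ue^{-K_0/2}\|_2^2\le\|e^{-K_1/2}e^{-F_t}\|_4^2\;\|e^{F_t}Ue^{-F_0}\|^2\;\|e^{F_0}e^{-K_0/2}\|_4^2 .
$$

Here $\nu$ is fixed by $k_0$ and $k_1$ before $f_\tau$ is chosen. Restricting $N$ can only decrease the traces on the right. Choose

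$$
g_0=\tfrac14\chi\,(k_0-k_1\circ\Phi_t),\qquad g_\tau=g_0\circ\Phi_\tau^{-1}.
$$

Let $f_\tau$ be the convolution of $g_\tau$ with a real approximate identity whose Fourier transform is in $C_c^\infty$. As its width tends to zero, $f_\tau\to g_\tau$ and $\partial_\tau f_\tau\to\partial_\tau g_\tau$ in the Schwartz topology, uniformly in $\tau$. Since $\partial_\tau g_\tau+\{g_\tau,h_\tau\}=0$, the integral in Eq. (D5) tends to zero.

Let first $\hbar$ and then the width tend to zero. By Eqs. (C1), (D4) and (D5), the upper limit of the left side of Eq. (D1) is at most

$$
\tfrac12\Psi[2k_0-4g_0]+\tfrac12\Psi[2k_1+4g_t].
$$

By Liouville's theorem this equals

$$
\tfrac12\Psi\big[\chi q+2(1-\chi)k_0\big]+\tfrac12\Psi\big[\chi q+2(1-\chi)k_1\circ\Phi_t\big].
$$

Each functional tends to $\Psi[q]$ as $\chi\to1$, by dominated convergence. This proves Eq. (D1), and with it Eq. (6).

## APPENDIX E: CHARACTERISTIC FUNCTION IN A HARMONIC TRAP

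Put $\mathcal L=\mathrm{Op}I/\hbar$. Under the algebra of fact (ii), each sector with $N\ge1$ is a direct sum of lowest-weight representations. In each of these, $\mathcal L$ has eigenvalues $\ell+2n$, with $\ell>0$ and $n=0,1,\dots$.

After a change of frame, $H_0=\hbar\omega_0\mathcal L$ and $U^\dagger H_tU=\hbar\omega_t\mathcal S^\dagger\mathcal L\mathcal S$, where $\mathcal S$ is a squeezing operator with parameter $r$. The diagonal part of $\mathcal S^\dagger\mathcal L\mathcal S$ is $\mathcal L\cosh2r$, so $\cosh2r=Q^*$.

Realize one representation on holomorphic functions in the unit disc. Both $\mathcal S$ and $e^{-A\mathcal L}$ act as $\varphi\mapsto(m')^{\ell/2}\varphi\circ m$ for a Möbius map $m$. For $\mathcal S$ the map is an automorphism of the disc, and for $e^{-A\mathcal L}$ it is $m(\zeta)=e^{-2A}\zeta$.

Set $A=\hbar\omega_0(\beta-s)$ and $B=\hbar\omega_ts$. The product $e^{-A\mathcal L}\mathcal S^\dagger e^{-B\mathcal L}\mathcal S$ has the same form, and for $0\le\mathrm{Re}\,s\le\beta$ its map sends the closed disc into the open disc. Its $2\times2$ matrix has trace

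$$
2(\cosh A\cosh B+Q^*\sinh A\sinh B)=2\cosh\hbar b .
$$

The derivative at the attracting fixed point $\zeta_0$ is therefore $e^{-2\hbar b}$, with $\mathrm{Re}\,b>0$.

The operator is trace class and triangular with respect to the order of vanishing at $\zeta_0$, so its eigenvalues are $e^{-\hbar b(\ell+2n)}$. The branch of $b$ is fixed by continuity from $s=0$. Summing over representations shows that the $N$-particle trace equals $\mathrm{Tr}\,e^{-b\,\mathrm{Op}I}$. Evaluating this with Eq. (A2) gives Eq. (11).
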